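\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}

\title{Approximate EF$k$X beyond $(k+1)/(k+2)$\\ for Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible items are divided among agents, envy cannot always be avoided.
An allocation is envy-free up to any $k$ items (EF$k$X) if the envy toward a bundle disappears whichever $k$ of its items are removed.
For additive valuations and arbitrarily many agents, there is no constant $k$ for which complete EF$k$X allocations are known to exist.
For $k\ge 2$, the best known approximation factor is $(k+1)/(k+2)$.
We improve this factor for every $k\ge 2$.
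Namely, there is always a complete allocation that is envy-free up to one item and $\alpha_k$-EF$k$X, where
$\alpha_k=(\sqrt{4k^2+1}-1)/(2k)>1-1/(2k)$.
This raises the guarantee for EF2X from $3/4$ to more than $0.78$, and it asymptotically halves the loss for large $k$.
Every smaller factor can be attained in polynomial time.
The proof transfers items between bundles and shrinks bundles, guided by the Nash product discounted once for each allocated item.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A basic task in fair division is to distribute a set $M$ of $m$ indivisible items among a set $N$ of $n$ agents whose preferences differ.
Agent $i$ measures a set of items by a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$, which in this paper is additive.
An allocation is \emph{complete} if it hands out every item, and \emph{partial} otherwise.
Ideally, nobody would prefer another agent's bundle to her own.
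A single item wanted by two agents already rules this out for complete allocations.
One therefore asks how little envy can be guaranteed.

\subsection{Previous Work}
\paragraph{Envy-freeness up to one item (EF1):}
This notion, due to Budish~\cite{Budish}, tolerates envy that vanishes when a suitably chosen item is removed from the envied bundle.
The envy-cycle procedure of Lipton et al.~\cite{LMMS} always finds a complete EF1 allocation.
Caragiannis et al.~\cite{CKMPSW} proved that maximizing the product of the utilities also gives EF1.

\paragraph{Envy-freeness up to any item (EFX):}
Here the envy has to vanish whichever item is removed~\cite{CKMPSW,PR}.
For additive valuations, complete EFX allocations exist for three agents~\cite{CGM}, for two types of agents~\cite{Mahara}, and for three types~\cite{HGNV}.
The general additive case is open, which has led to the study of $\alpha$-EFX, where the required inequalities hold up to a factor $\alpha$.
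The factor $(\sqrt5-1)/2$ was obtained by Amanatidis et al.~\cite{AMN} and by Farhadi et al.~\cite{FHLSY}.
It was recently raised to $1/\sqrt2$ by Vishwa Prakash HV~\cite{HV}.

\paragraph{Envy-freeness up to any $k$ items (EF$k$X):}
Akrami et al.~\cite{ARS} proposed removing $k$ arbitrary items instead of one.
Complete EF2X allocations exist for restricted additive valuations~\cite{ARS} and for four agents~\cite{AGS}.
For arbitrarily many additive agents, exact existence is open for every constant $k$.
Filos-Ratsikas, Kalantzis and Wang~\cite{FKW} proved that, for each fixed $k\ge2$, a complete $\frac{k+1}{k+2}$-EF$k$X allocation exists and can be computed in polynomial time.
Theirs is the closest earlier result, and to our knowledge no better factor was known for any $k\ge2$.

\subsection{Our Contribution}
We show that $\frac{k+1}{k+2}$ is not the optimal factor for any $k\ge2$.
Let
\[
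\alpha_k=\frac{\sqrt{4k^2+1}-1}{2k},
\]
the positive root of $k(1-\alpha^2)=\alpha$.

\begin{theorem}\label{thm:main}
For every $k\ge1$ and any number of agents with additive valuations, there is a complete allocation that is both EF1 and $\alpha_k$-EF$k$X.
\end{theorem}

For $k\ge2$ we have $\alpha_k>1-\frac1{2k}\ge\frac{k+1}{k+2}$.
Some values, rounded down, are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$k$ & 2 & 3 & 4 & 5 & 10\\ \hline
$(k+1)/(k+2)$~\cite{FKW} & 0.750 & 0.800 & 0.833 & 0.857 & 0.916\\
$\alpha_k$ & 0.780 & 0.847 & 0.882 & 0.904 & 0.951
\end{tabular}
\end{center}
To reach the factor $1-\eps$, it now suffices to remove $\lceil 1/(2\eps)\rceil$ items, whereas the earlier bound needs $\lceil 1/\eps\rceil-2$.
The proof also gives an algorithm.

\begin{theorem}\label{thm:alg}
Given rational additive valuations, an integer $k\ge1$ and a rational $\eps\in(0,\frac12)$, a complete $(\alpha_k-\eps)$-EF$k$X allocation can be computed in time polynomial in the input size and $1/\eps$.
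\end{theorem}

Since $\alpha_k-(1-\frac1{2k})\ge\frac1{10k^2}$, the improvement over~\cite{FKW} is available in polynomial time, even when $k$ is part of the input.
We do not settle the existence of exact EF$k$X allocations.
For $k=1$ we recover the golden ratio of~\cite{AMN,FHLSY}, which is weaker than the bound of~\cite{HV}.

Our proof loosely resembles Mahara's proof of EFX for two types of agents~\cite{Mahara}.
There, two agents first exchange parts of their bundles, even if this destroys EFX.
By additivity, the unallocated item that prompted the exchange cancels from the comparison.
The new bundles are then shrunk until EFX is restored.
Shrinking does not undo the progress, because each shrunken bundle is still preferred by a richer agent of the owner's type.

With arbitrary valuations there is no such agent.
Our proof also has two operations, exchanging and shrinking, and it uses a fixed charge for every allocated item.
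The charge cancels when an item changes hands, and it makes shrinking count as progress.
Once shrinking stops, any $k$ items of a bundle carry almost half of its value to the owner, or more.
Once exchanging stops too, nobody can envy the rest of the bundle by much.
The same charge guarantees that all unallocated items are small.

\subsection{Related Work}
For submodular valuations, complete EFX allocations need not exist~\cite{Counter}.
If items may be left out, EFX can be achieved with fewer than $n$ unallocated items~\cite{CKMS}.
For additive valuations, $(1-\eps)$-EFX can be achieved with $O_\eps(\sqrt n)$ unallocated items~\cite{Siv}.

The Nash product has been used for relaxations of envy-freeness many times.
Our analysis of single-item transfers builds on that of Caragiannis et al.~\cite{CKMPSW}, and Lemma~\ref{lem:ef1} is their argument.
Caragiannis, Gravin and Huang~\cite{CGH} and Feldman, Mauras and Ponitka~\cite{FMP} remove items from a Nash-optimal allocation to reach exact or approximate EFX.
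The constructions in~\cite{FHLSY,HV} start from a matching of maximum product.
In contrast, we let the objective itself decide how many items are allocated.

Our final step completes a partial allocation whose unallocated items are small.
This step is implicit in~\cite{AMN,FHLSY}.
It was stated by Markakis and Santorinaios~\cite{MS} and extended to EF$k$X in~\cite{FKW}.

\section{Preliminaries}
\label{sec:pre}
Each agent $i\in N$ has a value $v_i(g)\ge0$ for each item $g\in M$, and $v_i(S)=\sum_{g\in S}v_i(g)$.
We write $S\cup g$ and $S\setminus g$ for adding and removing one item.
An \emph{allocation} is a tuple $X=(X_1,\dots,X_n)$ of disjoint subsets of $M$, and $v_i(X_i)$ is the \emph{utility} of agent $i$.
Agent $i$ \emph{envies} $j$ if $v_i(X_j)>v_i(X_i)$.
The allocation is \emph{EF1} if, for all $i,j$ with $X_j\ne\emptyset$, some $g\in X_j$ satisfies $v_i(X_i)\ge v_i(X_j\setminus g)$.

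\begin{definition}
Let $k\ge1$ and $0<\alpha\le1$.
An allocation $X$ is \emph{$\alpha$-EF$k$X} if
\[
v_i(X_i)\ge\alpha\, v_i(X_j\setminus K)
\]
for all $i,j\in N$ and all $K\subseteq X_j$ with $|K|=k$.
\end{definition}

The items of $K$ may have value zero to agent $i$.
The condition holds automatically when $i=j$ or $|X_j|\le k$.
If $m<n$, giving the items to distinct agents proves both theorems, so we assume $m\ge n$.

\paragraph{Positive instances:}
An instance is \emph{positive} if $v_i(g)>0$ for all $i$ and $g$.
For $\eta>0$, the values $v_i^\eta(g)=v_i(g)+\eta$ define a positive instance.

\begin{lemma}\label{lem:positive}
If Theorem~\ref{thm:main} holds for positive instances, then it holds for all instances.
\end{lemma}
\begin{proof}
For each $\eta=1,\frac12,\frac13,\dots$, take an allocation given by the theorem for $v^\eta$, together with the items witnessing EF1.
There are finitely many possible choices, so one of them occurs for arbitrarily small $\eta$.
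All the required inequalities are weak, and hence remain true in the limit $\eta\to0$.
\end{proof}

\paragraph{Critical items and completion:}
Given $X$ and $\alpha$, call an unallocated item $g$ \emph{critical} if some agent $i$ has
\[
v_i(g)>\Bigl(\frac1\alpha-1\Bigr)v_i(X_i).
\]
The \emph{envy-graph} of $X$ has vertex set $N$ and an edge from $i$ to $j$ whenever $i$ envies $j$.
We include the short proof of the following known lemma.

\begin{lemma}[\cite{LMMS,MS,FKW}]\label{lem:complete}
From an $\alpha$-EF$k$X allocation with no critical item, one can obtain a complete $\alpha$-EF$k$X allocation in polynomial time.
If the first allocation is EF1, then so is the second.
\end{lemma}
\begin{proof}
While the envy-graph has a directed cycle, let every agent on it take the bundle of her successor.
The collection of bundles is unchanged and no utility decreases, so all the properties in the statement are preserved.
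The number of edges decreases, so the graph becomes acyclic after at most $n^2$ such steps.

Let $X$ be the current allocation, $s$ an unenvied agent, and $g$ an unallocated item.
For every agent $i$,
\[
v_i(X_s\cup g)\le v_i(X_i)+\Bigl(\frac1\alpha-1\Bigr)v_i(X_i)=\frac1\alpha\,v_i(X_i).
\]
Thus giving $g$ to $s$ preserves $\alpha$-EF$k$X.
It preserves EF1, with $g$ as the witness for the new bundle.
It creates no critical item, since no utility decreases.
We repeat these steps until every item is allocated.
\end{proof}

\paragraph{Discounted Nash product and moves:}
For $0<\rho<1$, define
\[
\Phi(X)=\prod_{i\in N}\rho^{|X_i|}\,v_i(X_i).
\]
A \emph{move} changes the location of one item, in one of three ways.
\begin{itemize}
\item An \emph{addition} gives an unallocated item to an agent.
\item A \emph{transfer} passes an item from one agent to another.
\item A \emph{removal} takes an item from an agent and leaves it unallocated.
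\end{itemize}

\begin{definition}
For $\delta\ge0$, an allocation $X$ is \emph{$\delta$-stable} if $\Phi(X)>0$ and $\Phi(Y)\le(1+\delta)\Phi(X)$ for every $Y$ obtained from $X$ by one move.
\end{definition}

\section{Existence of $\alpha_k$-EF$k$X for Additive Valuations}
\label{sec:main}
Fix $k\ge1$ and $0<\alpha\le\alpha_k$, and set
\begin{equation}\label{eq:param}
\delta=\frac{k(1-\alpha^2)-\alpha}{7k},\qquad
\rho=\alpha(1+\delta),\qquad
\tau=1-\rho(1+\delta).
\end{equation}
For Theorem~\ref{thm:main} we only need $\alpha=\alpha_k$, in which case $\delta=0$, $\rho=\alpha_k$ and $\tau=1-\alpha_k$.
Positive values of $\delta$ are used for Theorem~\ref{thm:alg}.

Since $0\le\delta\le\frac17$, we have $\tau=1-\alpha(1+\delta)^2\ge1-\alpha-3\delta$.
It follows that
\begin{equation}\label{eq:numbers}
k\tau(1+\alpha)\ \ge\ k(1-\alpha^2)-6k\delta\ =\ \alpha+k\delta.
\end{equation}
In particular $\tau>0$, and hence $0<\rho<1$.
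Both of our theorems rest on the following statement.

\begin{theorem}\label{thm:stable}
In a positive instance, with the parameters~\eqref{eq:param}, every $\delta$-stable allocation
\begin{itemize}
\item is $\alpha$-EF$k$X,
\item has no critical item, and
\item is EF1 if $\delta=0$.
\end{itemize}
\end{theorem}

Let us first deduce Theorem~\ref{thm:main}.
By Lemma~\ref{lem:positive}, we may assume that the instance is positive.
Put $\alpha=\alpha_k$, and let $X$ maximize $\Phi$ over all allocations, complete or partial.
Since $m\ge n$, the maximum is positive, so $X$ is $0$-stable.
Theorem~\ref{thm:stable} and Lemma~\ref{lem:complete} then give the required complete allocation.

We prove Theorem~\ref{thm:stable} in two stages.
The first uses transfers to bound the envy toward a part of a bundle by the share of that part in the owner's utility.
The second uses removals to bound this share.
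In both stages, the instance is positive, $X$ is $\delta$-stable, and $u_i=v_i(X_i)>0$.

\subsection{Improvement by transfers}
Fix distinct agents $i$ and $j$.
For $g\in X_j$, put
\[
a_g=\frac{v_i(g)}{u_i},\qquad b_g=\frac{v_j(g)}{u_j}.
\]
Transferring $g$ from $j$ to $i$ does not change the number of allocated items.
The discount therefore cancels, and $\Phi$ is multiplied by $(1+a_g)(1-b_g)$.
Stability gives $(1+a_g)(1-b_g)\le1+\delta$, that is,
\begin{equation}\label{eq:transfer}
a_g(1-b_g)\le b_g+\delta\qquad\text{for every }g\in X_j.
\end{equation}

\begin{lemma}\label{lem:part}
Let $Z\subsetneq X_j$ and $\sigma=v_j(Z)/u_j$.
Then
\[
\frac{v_i(Z)}{u_i}\le\frac{\sigma+\delta|Z|}{1-\sigma}.
\]
\end{lemma}
\begin{proof}
The instance is positive and $Z\ne X_j$, so $\sigma<1$.
Each $g\in Z$ has $b_g\le\sigma$, and so~\eqref{eq:transfer} gives $a_g(1-\sigma)\le b_g+\delta$.
Summing over $g\in Z$ proves the lemma.
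\end{proof}

For $\delta=0$, the lemma says in particular that a part worth at most half of its owner's utility is envied by nobody.

\begin{lemma}\label{lem:ef1}
If $\delta=0$, then $X$ is EF1.
\end{lemma}
\begin{proof}
Choose $g\in X_j$ maximizing $a_g/b_g$.
Since $\sum_{h\in X_j}b_h=1$, we have $\sum_{h\in X_j}a_h\le a_g/b_g$.
With $\delta=0$, inequality~\eqref{eq:transfer} reads $a_g/b_g\le1+a_g$.
Hence $\sum_{h\in X_j\setminus g}a_h\le1$, which means $v_i(X_j\setminus g)\le u_i$.
The pair $i,j$ was arbitrary.
\end{proof}

\subsection{Elimination of envy by shrinking}
The discount has two further effects.
Every allocated item matters to its owner, and no unallocated item matters much to anyone.

\begin{lemma}\label{lem:large}
For every agent $j$ and every $g\in X_j$, we have $v_j(g)\ge\tau u_j$.
\end{lemma}
\begin{proof}
Removing $g$ multiplies $\Phi$ by $(1-v_j(g)/u_j)/\rho$.
This factor is at most $1+\delta$, so $v_j(g)/u_j\ge1-\rho(1+\delta)=\tau$.
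\end{proof}

\begin{lemma}\label{lem:small}
No unallocated item is critical.
\end{lemma}
\begin{proof}
Adding an unallocated item $g$ to $X_i$ multiplies $\Phi$ by $\rho(1+v_i(g)/u_i)$.
This factor is at most $1+\delta$, so $v_i(g)/u_i\le(1+\delta)/\rho-1=1/\alpha-1$.
\end{proof}

\begin{lemma}\label{lem:efkx}
The allocation $X$ is $\alpha$-EF$k$X.
\end{lemma}
\begin{proof}
Let $i\ne j$, let $K\subseteq X_j$ have $k$ items, and put $Z=X_j\setminus K$.
We may assume $Z\ne\emptyset$.
Write $\sigma=v_j(Z)/u_j$.
Applying Lemma~\ref{lem:large} to the items of $K$ and to those of $Z$ gives
\[
1-\sigma\ge k\tau\qquad\text{and}\qquad |Z|\le\frac\sigma\tau.
\]
Together with Lemma~\ref{lem:part}, this yields
\[
\frac{v_i(Z)}{u_i}
\le\Bigl(1+\frac\delta\tau\Bigr)\frac{\sigma}{1-\sigma}
\le\Bigl(1+\frac\delta\tau\Bigr)\frac{1-k\tau}{k\tau}.
\]
Rearranging~\eqref{eq:numbers} gives $\alpha(1-k\tau)\le k(\tau-\delta)$.
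Therefore
\[
\frac{\alpha\,v_i(Z)}{u_i}\le\Bigl(1+\frac\delta\tau\Bigr)\Bigl(1-\frac\delta\tau\Bigr)\le1.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:ef1}, \ref{lem:small} and~\ref{lem:efkx} prove Theorem~\ref{thm:stable}, and with it Theorem~\ref{thm:main}.

\subsection{Computation in polynomial time}
Theorem~\ref{thm:stable} does not need a global maximum of $\Phi$, so a local search suffices.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If $k\ge m$, every complete allocation is EF$k$X, so assume $k<m$.
By clearing denominators, we may assume that all values are integers between $0$ and $V$, where $V$ has polynomially many bits.
By bisection, find a rational $\alpha$ with
\[
\alpha_k-\frac\eps2\le\alpha\le\alpha_k-\frac\eps4,
\]
and define the parameters by~\eqref{eq:param}.
We have $\rho\ge\alpha>\frac13$.
Moreover,
\[
k(1-\alpha^2)-\alpha=(\alpha_k-\alpha)\bigl(k(\alpha_k+\alpha)+1\bigr)\ge\frac\eps4,
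\]
so $\delta\ge\eps/(28k)$.

We work in the positive instance $v^\eta$ with $\eta=\eps/(2m)$.
Start by giving one item to each agent.
As long as some move multiplies $\Phi$ by more than $1+\delta$, make such a move.
Each step examines at most $nm$ moves, using rational numbers of polynomial size.
Initially $\Phi\ge(\eta/3)^n$, and at all times $\Phi\le(m(V+1))^n$.
The number of steps is therefore
\[
O\Bigl(\frac{nk}{\eps}\log\frac{m(V+1)}{\eps}\Bigr).
\]
The search ends at a $\delta$-stable allocation.
By Theorem~\ref{thm:stable} and Lemma~\ref{lem:complete}, we obtain in polynomial time a complete allocation $Y$ that is $\alpha$-EF$k$X for $v^\eta$.

It remains to return to $v$.
Let $i,j\in N$ and $Z=Y_j\setminus K$, where $K\subseteq Y_j$ and $|K|=k$.
If $v_i(Z)=0$, there is nothing to prove.
Otherwise $v_i(Z)\ge1$ by integrality, and
\[
v_i(Y_i)\ge v_i^\eta(Y_i)-m\eta
\ge\alpha\,v_i(Z)-\frac\eps2
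\ge\Bigl(\alpha-\frac\eps2\Bigr)v_i(Z)
\ge(\alpha_k-\eps)\,v_i(Z).\qedhere
\]
\end{proof}

\subsection{The limit of the method}
Call an allocation \emph{non-wasteful} if every agent has positive value for each item she holds.
The next proposition shows that $\alpha_k$ is the best factor that Lemma~\ref{lem:complete} can give when it is applied to a non-wasteful allocation, however that allocation is found.

\begin{proposition}\label{prop:tight}
For every $k\ge1$ and $\alpha_k<\alpha<1$, there is an instance with two agents and $2k+1$ items in which every non-wasteful $\alpha$-EF$k$X allocation has a critical item.
\end{proposition}
\begin{proof}
Since $k(1-\alpha^2)<\alpha$, we can choose $x$ with
\[
\frac k\alpha<x<\frac{\alpha}{1-\alpha}-(k-1).
\]
There is one item $z$ of value $x$ to both agents.
Each agent also has $k$ private items, each of value $1$ to her and $0$ to the other agent.

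Consider a non-wasteful $\alpha$-EF$k$X allocation.
If $z$ is unallocated, then both utilities are at most $k$, and $z$ is critical.
Suppose instead that agent~1, say, holds $z$.
Agent~2 has utility at most $k<\alpha x$.
Thus agent~1 cannot hold all $k$ of her private items, since removing them would leave $z$.
Agent~2 holds none of these items, so one of them is unallocated.
It is critical, because the utility of agent~1 is at most $x+k-1<\alpha/(1-\alpha)$.
\end{proof}

This is a limit of the method only, since two agents always admit a complete EFX allocation~\cite{PR}.

\section{Conclusion}
\label{sec:conclusion}
For any number of additive agents, we obtained complete allocations that are EF1 and $\alpha_k$-EF$k$X, which improves the factor $(k+1)/(k+2)$ for every $k\ge2$.
A single discount in the Nash product controls both the envy inside the partial allocation and the size of the items left over.
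By Proposition~\ref{prop:tight}, a better factor requires either a stronger completion step or a partial allocation in which some agents hold items that they do not value.
It would be interesting to know whether the loss can be reduced to $o(1/k)$.
The main question remains whether complete EF$k$X allocations exist exactly for some constant $k$.

\end{document}
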